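\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Phase-locking thresholds for the Kuramoto model]{The optimal order-parameter exponent for phase-locking and the pathwise critical coupling strength of the Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34C15, 34D06, 37C29}
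\keywords{Kuramoto model, order parameter, phase-locking, pathwise critical coupling strength, homoclinic loop}

\begin{document}

\begin{abstract}
We study the coupling strength $\kappa$ that forces $N$ Kuramoto oscillators to phase-lock. Ha and Ryoo proved that $\kappa>1.6D(\Omega)/R_0^2$ is sufficient, where $D(\Omega)$ is the diameter of the natural frequencies and $R_0$ is the initial order parameter. We show that $\kappa>4D(\Omega)/R_0^{3/2}$ is sufficient and that the exponent $3/2$ is optimal. We then settle their conjecture that the pathwise critical coupling strength is at most $CD(\Omega)$ for almost all data. This bound holds outside a set of initial phases whose measure tends to zero as $N\to\infty$. The conjecture itself is false: on an open set of data, the pathwise critical coupling strength is at least $cND(\Omega)$. Its strong form, with $C=1$, fails even at a fixed coupling, since five oscillators can have an attracting periodic orbit with drifting phases when $\kappa=1.02D(\Omega)$.
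\end{abstract}

\maketitle

\section{Introduction}

The Kuramoto model \cite{Ku} describes a population of weakly coupled oscillators through their phases alone. Its stable phase-locked state is well understood \cite{AR,DB,MS}, and so is the relaxation to that state from suitable arcs of the circle \cite{CHJK,DB}. Much less is known when the initial phases are spread around the whole circle. This paper continues the study of that case begun by Ha, Kim and Ryoo \cite{HKR} and by Ha and Ryoo \cite{HR}.

Let $N\ge2$. The phases $\theta_1,\dots,\theta_N$ solve
\begin{equation}\label{Ku}
\dot\theta_j=\nu_j+\frac{\kappa}{N}\sum_{l=1}^N\sin(\theta_l-\theta_j),\qquad \theta_j(0)=\theta_j^0,\qquad 1\le j\le N,
\end{equation}
where $\kappa>0$ is the coupling strength and the $\nu_j$ are the natural frequencies. We write
\[
\Theta=(\theta_j)_{j=1}^N,\qquad \Omega=(\nu_j)_{j=1}^N,\qquad D(\Omega)=\max_{i,j}|\nu_i-\nu_j|,\qquad R_0=\Big|\frac1N\sum_{j=1}^Ne^{\ii\theta_j^0}\Big|.
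\]
The phase diameter $D(\Theta)$ is defined in the same way, and $D(\Theta_\cA)$ is its restriction to a set of indices $\cA$. We regard \eqref{Ku} as a flow on $\bbr^N$ or on $\bbt^N$, as convenient. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

The main theorem of \cite{HR} gives phase-locking when $\kappa>1.6D(\Omega)/R_0^2$. For uniformly random phases $R_0$ is of order $N^{-1/2}$, so this asks for a coupling of order $ND(\Omega)$. Simulations suggest that $\kappa>D(\Omega)$ is already enough, and \cite{HR} records this as a conjecture in a weak and a strong form. Three questions arise.
\begin{itemize}
\item (Q1): What is the correct power of $R_0$ in the sufficient coupling strength?
\item (Q2): Does a coupling of order $D(\Omega)$ lock most initial configurations?
\item (Q3): Is the conjecture true in either form?
\end{itemize}

We answer all three. First, the correct power is $R_0^{-3/2}$ (Theorem \ref{T1}). As a consequence, each coupling $\kappa>4N^{3/4}D(\Omega)$ drives almost every configuration to the stable phase-locked state (Corollary \ref{C1}).

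Second, outside a set of initial phases of measure $O((\log N)^{3/2}N^{-1/2})$, phase-locking occurs for every $\kappa\ge C_*D(\Omega)$, where $C_*$ is an absolute constant (Theorem \ref{T2}).

Third, both forms of the conjecture are false. The pathwise critical coupling strength is at least $cND(\Omega)$ on an open set of data (Theorem \ref{T3}). Moreover, for some $\Omega$ and a single $\kappa>D(\Omega)$, an open set of configurations never locks (Theorem \ref{T4}). We do not decide the companion problem in which $\kappa\ge CD(\Omega)$ is fixed before the null set is chosen; see Conjecture \ref{Conj2} and Section \ref{sec:8}.

Section \ref{sec:2} collects basic facts and earlier results, and Section \ref{sec:3} states the main results. The four theorems are proved in Sections \ref{sec:4}--\ref{sec:7}, in order. Section \ref{sec:8} describes what remains open.

\section{Preliminaries}\label{sec:2}

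\begin{definition}[\cite{HR}]
A solution of \eqref{Ku} is a \emph{phase-locked state} if all differences $\theta_i-\theta_j$ are constant. It exhibits \emph{phase-locking} if all these differences converge as $t\to\infty$. The \emph{pathwise critical coupling strength} is
\[
\kappa_{pc}(\Theta^0,\Omega,N)=\inf\{\kappa_*>0:\ \text{the solution from $\Theta^0$ exhibits phase-locking for every $\kappa>\kappa_*$}\}.
\]
\end{definition}

Adding a constant to all $\nu_j$ does not affect the phase differences. Rescaling time replaces $(\kappa,\Omega)$ by $(1,\Omega/\kappa)$. We use both reductions freely.

\subsection{Order parameters}
For a vector $f=(f_j)$ and a set of indices $\cA$, put
\[
\av{f}=\frac1N\sum_{j=1}^Nf_j,\qquad \av{f}_\cA=\frac1N\sum_{j\in\cA}f_j.
\]
Products and functions of vectors are taken componentwise. We define
\[
z_j=e^{\ii\theta_j},\qquad Z=Re^{\ii\phi}=\av{z},\qquad g(\psi)=\av{\cos(\theta-\psi)},\qquad g_j=g(\theta_j).
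\]
Then $\dot\theta_j=\nu_j+\kappa\operatorname{Im}(Z\bar z_j)$, and
\begin{equation}\label{pair}
\dot\theta_i-\dot\theta_j=\nu_i-\nu_j-2\kappa\sin\Big(\frac{\theta_i-\theta_j}{2}\Big)\,g\Big(\frac{\theta_i+\theta_j}{2}\Big).
\end{equation}
The Jacobian of \eqref{Ku} is the symmetric matrix $\kappa J$, where
\[
J_{ij}=\frac1N\cos(\theta_i-\theta_j)-g_i\delta_{ij}.
\]

A \emph{cluster} is a group of oscillators with the same phase and the same natural frequency. Clusters are preserved by the flow. A perturbation $v$ that is supported on the cluster of $\theta_j$ and has zero sum is called an \emph{internal mode}. It obeys
\begin{equation}\label{internal}
\dot v=-\kappa g_j(t)\,v.
\end{equation}

\begin{lemma}[{\cite[Lemma 2.1]{HR}}]\label{L:R}
Let $\Delta=\av{\sin^2(\theta-\phi)}$. Whenever $R>0$,
\[
\dot R\ge\sqrt\Delta\,\big(\kappa R\sqrt\Delta-\tfrac12D(\Omega)\big).
\]
\end{lemma}

\subsection{Gradient structure and phase-locked states}
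Put $a_j=\nu_j-\av{\nu}$. In the frame rotating with speed $\av\nu$, system \eqref{Ku} is the gradient flow on $\bbr^N$ of the analytic function
\[
V=-\sum_ja_j\theta_j-\frac{\kappa N}{2}R^2.
\]

\begin{proposition}[{\cite{HLX}; see \cite[Proposition 2.1]{HR}}]\label{P:grad}
If $\sup_{t\ge0}D(\Theta(t))<\infty$, then in the rotating frame $\Theta(t)$ converges to a phase-locked state.
\end{proposition}

Let $\kappa=1$. A phase-locked state satisfies $R\sin(\theta_j-\phi)=a_j$, and hence
\begin{equation}\label{eq}
g_j^2=R^2-a_j^2,\qquad \av{g}=R^2.
\end{equation}
Conversely, since $\av a=0$, each solution $(R,g_1,\dots,g_N)$ of \eqref{eq} with $R>0$ determines one phase-locked state up to rotation. The next lemma is essentially known \cite{AR,MS}. We include a proof of the form that we need.

\begin{lemma}\label{L:eq}
Let $\kappa=1$ and $D(\Omega)<1$. Put $u_0=\max_ja_j^2$ and
\[
h(u)=\av{\sqrt{u-a^2}}-u,\qquad u\ge u_0.
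\]
\begin{enumerate}
\item If a phase-locked state has $g_j\le0$ for some $j$, then $J$ has a positive eigenvalue.
\item Phase-locked states with all $g_j>0$ correspond to the zeros $u=R^2>u_0$ of $h$. There is exactly one zero with $h'<0$. At the corresponding state $\Theta^*$, the matrix $J$ has $N-1$ negative eigenvalues.
\item There is a further zero in $(u_0,\infty)$ if and only if $h(u_0)<0$. It is unique and simple, and there $J$ has one positive and $N-2$ negative eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because $J_{jj}=1/N-g_j>0$.

Write $D=D(\Omega)$, $\max a_j=D(1-p)$ and $\min a_j=-Dp$ with $p\in[0,1]$. Take $u=p^2+(1-p)^2$. The function $a\mapsto\sqrt{u-a^2}$ is concave and $\av a=0$, so
\[
\av{\sqrt{u-a^2}}\ge p\sqrt{u-D^2(1-p)^2}+(1-p)\sqrt{u-D^2p^2}>u.
\]
Thus $h$ takes a positive value. It is strictly concave and tends to $-\infty$, which gives the count of zeros.

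At such a state put $c_j=\cos(\theta_j-\phi)>0$ and $s_j=\sin(\theta_j-\phi)$. The vector $(1,\dots,1)$ lies in the kernel of $J$. On the complementary hyperplane $\av{cv}=0$,
\[
\av{v\,Jv}=\av{sv}^2-R\av{cv^2}.
\]
This is a rank-one perturbation of a negative definite form. The maximum of $\av{sv}^2/\av{cv^2}$ on the hyperplane is $\av{s^2/c}$, attained at $v=s/c$. Since $\av{s^2/c}-R=2Rh'(R^2)$, the signature is as claimed.
\end{proof}

\subsection{Previous results}
Phase-locking from generic data was first proved in \cite{HKR}, for a large coupling that was not made explicit. Ha and Ryoo then obtained the following bounds.

\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{HR}}]\label{T:HR}
Phase-locking occurs if $R_0>0$ and $\kappa>1.6D(\Omega)/R_0^2$. For each fixed $\kappa>1.6ND(\Omega)$, it occurs for almost every $\Theta^0$.
\end{theorem}

The second assertion rests on a volume argument that we also use.

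\begin{proposition}[{\cite[Proposition 6.2]{HR}}]\label{P:vol}
Fix $\kappa>0$, $\Omega$ and $R_*<N^{-1/2}$. The set of $\Theta^0$ with $R(t)<R_*$ for all $t\ge0$ is null.
\end{proposition}

Later work has given relaxation rates \cite{MP} and an extension to the inertial model \cite{CDHR}, again with the factor $R_0^{-2}$. To our knowledge, Theorem \ref{T:HR} has not been improved. Two conjectures accompany it.

\begin{conjecture}[{\cite[Conjecture 2.1]{HR}}]\label{Conj1}
\emph{Weak form:} there is an absolute constant $C\ge1$ such that $\kappa_{pc}(\Theta^0,\Omega,N)\le CD(\Omega)$ for every $N$ and almost every $(\Theta^0,\Omega)$. \emph{Strong form:} one can take $C=1$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 2.2]{HR}}]\label{Conj2}
There is an absolute constant $C\ge1$ such that, for each fixed $\kappa>CD(\Omega)$, generic initial data converge to the stable phase-locked state.
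\end{conjecture}

We read ``generic'' as ``almost every''. The two conjectures order their quantifiers differently, because the null set in Conjecture \ref{Conj2} may depend on $\kappa$. Ryoo \cite{Ry} points out this distinction for the Winfree model, for which he proves the analogue of Conjecture \ref{Conj2}.

\section{Description of main results}\label{sec:3}

\subsection{The optimal dependence on the initial order parameter}

\begin{theorem}\label{T1}
The following assertions hold.
\begin{enumerate}
\item If
\[
R_0>0\quad\text{and}\quad\kappa>4\,\frac{D(\Omega)}{R_0^{3/2}},
\]
then phase-locking occurs. The limiting order parameter satisfies $R_\infty\ge\frac34R_0$, and more than $(\frac12+\frac7{16}R_0)N$ of the oscillators satisfy
\[
\lim_{t\to\infty}(\theta_j-\phi)=\arcsin\frac{\nu_j-\av\nu}{\kappa R_\infty}\pmod{2\pi}.
\]
\item There is $c>0$ with the following property. For $N=4$, there are data with arbitrarily small $R_0>0$ for which $\kappa\ge cD(\Omega)/R_0^{3/2}$ and phase-locking fails. Hence no smaller exponent can replace $3/2$ in \textup{(1)}, whatever the constant.
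\end{enumerate}
\end{theorem}

\begin{corollary}\label{C1}
For each fixed $\kappa>4N^{3/4}D(\Omega)$, almost every solution converges to the stable phase-locked state $\Theta^*$, up to rotation and modulo $2\pi$.
\end{corollary}

\begin{remark}
These conditions are weaker than those of Theorem \ref{T:HR} when $R_0<0.16$ and when $N\ge40$, respectively. We have not optimized the constant $4$. The exponent $3/2$ also appears in the sufficient condition of \cite{Ry} for the Winfree model. There the mean field has a fixed direction, whereas here its rotation has to be controlled.
\end{remark}

\subsection{A coupling strength that is uniform in $N$}
Let $\mathbb P$ be the normalized Lebesgue measure on $\bbt^N$.

\begin{theorem}\label{T2}
There are absolute constants $C_*$ and $C$ such that, for every $N$ and $\Omega$, there is a set $E\subset\bbt^N$ with
\[
\mathbb P(E)\le C\,\frac{(\log N)^{3/2}}{\sqrt N}\qquad\text{and}\qquad\kappa_{pc}(\Theta^0,\Omega,N)\le C_*D(\Omega)\quad\text{for all }\Theta^0\notin E.
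\]
For a single fixed $\kappa\ge C_*D(\Omega)$, phase-locking fails with probability at most $C(\log N)^2/N$.
\end{theorem}

\subsection{Failure of the weak form of the conjecture}
The set $E$ in Theorem \ref{T2} cannot in general be taken to be null.

\begin{theorem}\label{T3}
There is $c>0$ such that, for every sufficiently large even $N$,
\[
\kappa_{pc}(\Theta^0,\Omega,N)\ge cND(\Omega)
\]
on a nonempty open set of pairs $(\Theta^0,\Omega)$. In particular, both forms of Conjecture \ref{Conj1} are false.
\end{theorem}

\begin{remark}
The bound $\kappa_{pc}\le1.6ND(\Omega)$ for almost every $\Theta^0$ is stated in \cite[Corollary 3.3]{HR} as a consequence of Theorem \ref{T:HR}. Theorem \ref{T3} shows that its order in $N$ cannot be lowered. Together with Corollary \ref{C1}, it also shows that a bound at fixed coupling need not pass to $\kappa_{pc}$, since the exceptional null sets can sweep out an open set as $\kappa$ varies. We therefore do not use that statement.
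\end{remark}

\subsection{An attracting periodic orbit above the frequency diameter}
The strong form also fails for a reason that does not depend on the order of the quantifiers.

\begin{theorem}\label{T4}
Let $N=5$ and $1<K\le1.02$. There is $\Omega$ such that, for $\kappa=KD(\Omega)$, the flow of the phase differences has a hyperbolic attracting periodic orbit along which $\theta_1-\theta_5$ grows by $2\pi$ per period. Consequently, at this coupling, phase-locking fails on a nonempty open set of pairs $(\Theta^0,\Omega)$ with $\kappa>D(\Omega)$.
\end{theorem}

\begin{remark}
Maistrenko, Popovych, Burylko and Tass \cite{MPBT} identified Cherry flows on the two-torus as the mechanism of desynchronization for three oscillators. Our example is a flow of this type for three clusters. Bistability in the continuum model with bimodal frequencies is described in \cite{Mar}. The point of Theorem \ref{T4} is that a drifting attractor survives in the range $\kappa>D(\Omega)$.
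\end{remark}

\section{Complete phase-locking with the optimal exponent}\label{sec:4}

We take $\kappa=1$, write $D=D(\Omega)$, and shift the frequencies so that $|\nu_j|\le D/2$.

\subsection{Proof of Theorem \ref{T1} (1)}
As in \cite{HKR,HR}, we find a majority of the oscillators in an arc and show that it persists. In \cite{HR} this arc has length of order $\sqrt{R_0}$. We use an arc of fixed length and control the centroid of the majority instead. This is possible because we work at the level
\[
r:=\sup_{t\ge0}R(t)\ge R_0,
\]
which bounds the transverse part of the mean field at all later times. By hypothesis, $D<r^{3/2}/4$.

\smallskip
\noindent\textbf{Step A (a well-prepared time).}
Choose $r_1\in(0.995r,r)$ with $r_1\sqrt r/8>D/2$, and a time at which $R>r_1$. From that time on, as long as $\Delta>r/64$, Lemma \ref{L:R} gives
\[
\dot R\ge\frac{\sqrt r}{8}\Big(\frac{r_1\sqrt r}{8}-\frac D2\Big)>0.
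\]
Since $R\le1$, there is a time $t_0$ with $R(t_0)>0.995r$ and $\Delta(t_0)\le r/64$.

\smallskip
\noindent\textbf{Step B (the majority).}
Let $\cA$ consist of the indices with $|\theta_j(t_0)-\phi(t_0)|\le\pi/6$, after shifts by multiples of $2\pi$. Define
\[
\gamma=\frac{|\cA|}{N},\qquad \rho e^{\ii\psi}=\av{z}_\cA,\qquad \xi=\rho-(1-\gamma).
\]
If $\cos x\le\cos\frac\pi6$, then $1+\cos x\le7.5\sin^2x$. At time $t_0$ we therefore have
\[
\xi\ge\av{\cos(\theta-\phi)}_\cA-(1-\gamma)=R-\av{1+\cos(\theta-\phi)}_{\cA^c}\ge R-7.5\Delta>\tfrac78r.
\]
Since $\rho\le\gamma$, it follows that
\begin{equation}\label{gamma}
2\gamma-1>\tfrac78r.
\end{equation}

\smallskip
\noindent\textbf{Step C (persistence).}
We claim that
\begin{equation}\label{trap}
D(\Theta_\cA)\le\frac\pi3\quad\text{and}\quad\xi\ge\frac34r\qquad\text{for all }t\ge t_0.
\end{equation}
Both hold at $t_0$. It suffices to check that, whenever both hold, an equality in either one is strictly reversed by the flow.

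At such a time, $\psi$ lies in the arc spanned by $\Theta_\cA$. Write $Ze^{-\ii\psi}=X+\ii Y$. Then $X\ge\xi\ge\frac34r$ and $X^2+Y^2\le r^2$, so
\begin{equation}\label{XY}
X-\frac{|Y|}{\sqrt3}\ge\Big(\frac34-\frac{\sqrt7}{4\sqrt3}\Big)r>\frac r3.
\end{equation}

Suppose first that $\theta_i-\theta_j=\pi/3$ for some $i,j\in\cA$. Their midpoint is $\psi+b$ with $|b|\le\pi/6$, and by \eqref{XY},
\[
g(\psi+b)=X\cos b+Y\sin b>\frac{\sqrt3}{6}r>\frac r4>D.
\]
Thus \eqref{pair} gives $\dot\theta_i-\dot\theta_j<0$.

Suppose next that $\xi=\frac34r$. Put
\[
s_j=\sin(\theta_j-\psi),\qquad c_j=\cos(\theta_j-\psi),\qquad S=\av{s^2}_\cA.
\]
For $j\in\cA$ we have $|\theta_j-\psi|\le\pi/3$, and hence
\[
s_j^2\ge\tfrac32(1-c_j),\qquad |s_j|(1-c_j)\le s_j^2/\sqrt3.
\]
The first inequality and \eqref{gamma} give
\[
S\ge\tfrac32(\gamma-\rho)=\tfrac32(2\gamma-1-\xi)>\tfrac3{16}r.
\]
The second inequality and $\av s_\cA=0$ give $|\av{sc}_\cA|\le S/\sqrt3$. Since $\dot\theta_j=\nu_j-Xs_j+Yc_j$, we obtain from \eqref{XY}
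\[
\dot\xi=-\av{s\dot\theta}_\cA\ge\frac r3S-\frac D2\sqrt S>\sqrt S\Big(\frac{\sqrt3}{12}-\frac18\Big)r^{3/2}>0.
\]
This proves \eqref{trap}.

\smallskip
\noindent\textbf{Step D (the remaining oscillators).}
Let $i\notin\cA$. Suppose that a $2\pi$-translate of $\theta_i$ lies in the arc spanned by $\Theta_\cA$ at some time after $t_0$. The diameter argument of Step C then applies to $\cA\cup\{i\}$, whose arc contains $\psi$. So this set keeps diameter at most $\pi/3$. If there is no such time, $\theta_i$ stays between two consecutive translates of the arc.

In both cases $D(\Theta)$ is bounded, and Proposition \ref{P:grad} gives phase-locking. By \eqref{trap}, $R_\infty\ge\frac34r$. In the limit state,
\[
|\sin(\theta_j-\phi)|=\frac{|a_j|}{R_\infty}\le\frac13.
\]
For $j\in\cA$ we also have $|\theta_j-\phi|\le\frac\pi3+\arccos\frac34<\frac{5\pi}6$, so $\cos(\theta_j-\phi)>0$. Together with \eqref{gamma}, this proves the last assertion. \qed

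\subsection{Proof of Theorem \ref{T1} (2)}
Let $0<\alpha<1$ and $\omega=\alpha^3$. Let $\varepsilon>0$ be a small absolute constant. Take
\[
\Omega=\omega\,(1+\varepsilon,\,-1-\varepsilon,\,1-\varepsilon,\,-1+\varepsilon),\qquad
\Theta=(\sigma-d,\,-\sigma+d,\,\pi+\sigma+d,\,-\pi-\sigma-d).
\]
Then $Z=\sin\sigma\sin d$, and \eqref{Ku} reduces to
\[
\dot\sigma=\omega+\sin\sigma\cos\sigma\sin^2d,\qquad \dot d=-\varepsilon\omega+\sin^2\sigma\sin d\cos d.
\]

For an integer $n\ge1$, follow the solution through $(\sigma,d)=(n,0)$ backward in time. It has $d\ge0$, because $\dot d<0$ when $d=0$. As long as
\begin{equation}\label{boot}
d\le1\quad\text{and}\quad|\sin\sigma|\,d^2\le\omega/2,
\end{equation}
we have $\omega/2\le\dot\sigma\le2\omega$. As a function of $\sigma$, the quantity $d$ then satisfies
\[
d'\ge\frac{\sin^2\sigma}{6\omega}\,d-2\varepsilon.
\]

For $u\ge0$ we have the elementary bound
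\[
\int_\sigma^{\sigma+u}\sin^2s\,ds\ge c\,u\,\big(\min\{u,1\}^2+\sin^2\sigma\big).
\]
Indeed, the integral is at least $\frac12(u-|\sin u|)$, and the integrand is at least $\frac14\sin^2\sigma$ when $u\le\frac12|\sin\sigma|$. Integrating the differential inequality now gives
\[
d(\sigma)\le2\varepsilon\int_0^\infty\exp\Big(-\frac1{6\omega}\int_\sigma^{\sigma+u}\sin^2s\,ds\Big)du
\le C\varepsilon\min\Big\{\alpha,\frac{\omega}{\sin^2\sigma}\Big\}.
\]
In particular, $d\le C\varepsilon$ and $|\sin\sigma|d^2\le C^2\varepsilon^2\omega$. We fix $\varepsilon$ so small that these bounds improve \eqref{boot}. Then \eqref{boot} holds back to $\sigma=\alpha$.

Let $n\to\infty$ along a subsequence. We obtain a solution with $\sigma(0)=\alpha$ for which $0\le d\le1$ and $\omega/2\le\dot\sigma\le2\omega$ for all $t\ge0$. It does not phase-lock.

For $0\le t\le1/(2\alpha^2)$ we have $\alpha\le\sigma\le2\alpha$, and so $\dot d\le-\varepsilon\alpha^3+4\alpha^2d$. If $d(0)\le\varepsilon\alpha/8$, then $\dot d\le-\varepsilon\alpha^3/2$ on this interval, and $d$ becomes negative. Therefore $d(0)>\varepsilon\alpha/8$, and
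\[
c\alpha^2\le R_0=\sin\alpha\sin d(0)\le\alpha.
\]
Since $D=2(1+\varepsilon)\alpha^3$, we get $R_0^{3/2}\ge cD$. Finally, $R_0\to0$ as $\alpha\to0$. \qed

\subsection{Proof of Corollary \ref{C1}}
Choose $0<R_*<N^{-1/2}$ with $\kappa>4D(\Omega)/R_*^{3/2}$. By Proposition \ref{P:vol}, almost every solution reaches $R\ge R_*$. It then phase-locks by Theorem \ref{T1}.

By Lemma \ref{L:eq}, every phase-locked state other than $\Theta^*$ has a positive eigenvalue. The center-stable manifold theorem \cite{Sh} gives each such state a neighborhood in which the points that never leave lie on a submanifold of positive codimension. Countably many of these neighborhoods cover all such states, and the flow preserves null sets. So the data converging to them form a null set. \qed

\section{Random initial configurations}\label{sec:5}

We prove Theorem \ref{T2}. The idea is to follow the unstable mode of the incoherent state until $R$ reaches an absolute constant, and then to apply Theorem \ref{T1}. The eigenvalue equation below is the dispersion relation of Strogatz and Mirollo \cite{SM}. The passage from linear to nonlinear growth is a bootstrap in the style of Guo and Strauss \cite{GS}.

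If $D(\Omega)=0$, then Theorem \ref{T1} applies to almost every $\Theta^0$. If $N\le4$, the claim follows by enlarging $C$. So assume that $D(\Omega)>0$ and $N\ge5$. Write $\nu_j=\frac12D(\Omega)u_j$, where $|u_j|\le1$ after a shift. After rescaling time,
\begin{equation}\label{zeq}
\dot z_j=\ii\tau u_jz_j+\tfrac12(Z-\bar Zz_j^2),\qquad \tau=\frac{D(\Omega)}{2\kappa}.
\end{equation}
We consider $0<\tau\le\tau_0$, where $\tau_0\le1/100$ is an absolute constant to be fixed, and we set $C_*=1/(2\tau_0)$.

Define the following quantity, which does not depend on $\tau$:
\[
\eta=\sum_{p\ge0}2^{-p}\big(|\av{u^pz(0)}|+|\av{u^pz(0)^2}|\big).
\]
If $F$ is holomorphic near the disc $|u|\le2$, then Cauchy's estimates give
\begin{equation}\label{cauchy}
|\av{F(u)z(0)}|+|\av{F(u)z(0)^2}|\le\eta\max_{|u|\le2}|F(u)|.
\end{equation}

\subsection{Step A (the unstable mode)}
The map
\[
\lambda\mapsto\frac12+\frac12\Big\langle\frac{\ii\tau u}{\lambda-\ii\tau u}\Big\rangle
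\]
sends the disc $|\lambda-\frac12|\le\frac1{10}$ into itself and has Lipschitz constant less than $\frac12$ there. Its fixed point $\lambda=\lambda(\tau)$ is Lipschitz in $\tau$ with an absolute constant. Put
\[
\varphi_\tau(u)=\frac{\lambda}{\lambda-\ii\tau u}.
\]
On the disc $|u|\le2$,
\begin{equation}\label{phi}
|\varphi_\tau-1|\le6\tau\le0.06,\qquad |\varphi_\tau-\varphi_{\tau'}|\le C|\tau-\tau'|.
\end{equation}
Moreover, $\av{\varphi_\tau(u)}=2\lambda$ and $\ii\tau u\varphi_\tau=\lambda(\varphi_\tau-1)$. By \eqref{zeq}, the amplitude $A_\tau=\av{\varphi_\tau(u)z}$ therefore satisfies the exact equation
\begin{equation}\label{Aeq}
\dot A_\tau=\lambda A_\tau-\tfrac12\bar Z\av{\varphi_\tau(u)z^2}.
\end{equation}

\subsection{Step B (nonlinear growth)}

\begin{lemma}\label{L:grow}
There are absolute constants $\tau_0$ and $C_2$ such that phase-locking occurs whenever $\tau\le\tau_0$ and $|A_\tau(0)|>C_2\eta^2$.
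\end{lemma}

\begin{proof}
Write
\[
A=A_\tau,\qquad \alpha=|A(0)|,\qquad \ell=\operatorname{Re}\lambda\in[0.4,0.6],\qquad I(t)=\int_0^tR(s)\,ds.
\]
Since $|\dot\theta_j-\tau u_j|\le R$, we have $|z_j(t)-z_j(0)e^{\ii\tau u_jt}|\le I(t)$. On the disc $|u|\le2$, both $|e^{\ii\tau ut}|$ and $|e^{2\ii\tau ut}|$ are at most $e^{t/10}$. Hence \eqref{cauchy} and \eqref{phi} give
\begin{equation}\label{RI}
\dot I=R\le|A|+\eta e^{t/10}+0.06\,I,\qquad |\av{\varphi_\tau(u)z^2}|\le2\eta e^{t/10}+4I.
\end{equation}

Suppose that, on an interval $[0,t]$,
\begin{equation}\label{Aboot}
|e^{-\lambda s}A(s)-A(0)|\le\alpha/2.
\end{equation}
By \eqref{RI} and Gronwall's inequality, each of $I$, $R$ and $|\av{\varphi_\tau(u)z^2}|$ is then at most $C(\alpha e^{\ell s}+\eta e^{s/10})$. Integrating \eqref{Aeq} gives
\[
|e^{-\lambda t}A(t)-A(0)|\le C\int_0^te^{-\ell s}\big(\alpha^2e^{2\ell s}+\eta^2e^{s/5}\big)\,ds\le C_1\big(\alpha^2e^{\ell t}+\eta^2\big),
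\]
where $C_1$ is an absolute constant.

Set $C_2=8C_1$ and $c_1=1/C_2$. Let $T\ge0$ be the first time at which $\alpha e^{\ell T}\ge c_1$. For $t<T$ the last bound is at most $\alpha/4$, so \eqref{Aboot} holds up to time $T$. Thus $|A(T)|\ge c_1/2$, and \eqref{phi} gives $R(T)\ge c_1/2-6\tau$.

Choose $\tau_0$ so that $6\tau_0\le c_1/4$ and $8\tau_0<(c_1/4)^{3/2}$. Then Theorem \ref{T1} applies at time $T$.
\end{proof}

\subsection{Step C (the measure of the exceptional set)}
Under $\mathbb P$, the $z_j(0)$ are independent and uniform on the circle. By Hoeffding's inequality, each average in the definition of $\eta$ exceeds $s$ in modulus with probability at most $4e^{-Ns^2/4}$. Take $s=2(p+1)\sqrt{\log N/N}$ for the terms of index $p$, and sum over $p$. This gives
\[
\mathbb P(\eta>\eta_0)\le\frac{16}N,\qquad \eta_0:=16\sqrt{\frac{\log N}N}.
\]

Next, the planar random variable $NA_\tau(0)$ has characteristic function
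\[
\zeta\mapsto\prod_jJ_0\big(|\varphi_\tau(u_j)||\zeta|\big),
\]
where $J_0$ is the Bessel function. We have $|J_0(x)|\le(1+cx^2)^{-1/4}$. This follows from the Taylor expansion at $0$, the bound $|J_0(x)|<1$ for $x\ne0$, and the decay $J_0(x)=O(|x|^{-1/2})$. By Fourier inversion, the density of $NA_\tau(0)$ is at most
\[
C\int_0^\infty(1+cx^2)^{-N/4}x\,dx\le\frac CN.
\]
Therefore
\begin{equation}\label{anti}
\mathbb P(|A_\tau(0)|\le s)\le CNs^2\qquad\text{for all }s>0.
\end{equation}

For a fixed $\tau$, Lemma \ref{L:grow} bounds the probability of failure by
\[
\frac{16}N+CN\eta_0^4\le\frac{C(\log N)^2}{N}.
\]

To treat all $\tau$ at once, choose an $\eta_0$-dense set of at most $C/\eta_0$ points in $(0,\tau_0]$. Suppose that $\eta\le\eta_0$ and that phase-locking fails for some $\tau\le\tau_0$. By Lemma \ref{L:grow}, \eqref{cauchy} and \eqref{phi}, one of the chosen points $\tau'$ satisfies $|A_{\tau'}(0)|\le C\eta_0^2$. Let $E$ be the union of these events and the event $\{\eta>\eta_0\}$. By \eqref{anti},
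\[
\mathbb P(E)\le\frac{16}N+CN\eta_0^3\le C\frac{(\log N)^{3/2}}{\sqrt N}.
\]
This completes the proof of Theorem \ref{T2}. \qed

\section{Large pathwise critical coupling on an open set}\label{sec:6}

We prove Theorem \ref{T3}. We construct a drifting periodic orbit with $\kappa$ of order $ND(\Omega)$ and with exactly one unstable direction. Its stable manifold is a hypersurface, which sweeps out an open set as $\kappa$ varies.

\subsection{Step A (two large clusters and two free oscillators)}
Let $N=2n+2$, $\varepsilon=1/(2n)$ and $\kappa=kN$. We take two clusters of $n$ oscillators each, with frequencies $\pm\omega$ and phases $\chi\pm(\frac\pi2-\frac\beta2)$. We add two oscillators with frequencies $\pm1$ and phases $\chi+\vartheta_\pm$. Call this frequency vector $\Omega^*$. Here $\omega=3k_0$, where $k_0$ is a small absolute constant to be fixed, and $k$ is close to $k_0$.

Define $b$ and $q$ by
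\[
\sin\frac\beta2=\varepsilon b,\qquad q=\cos\frac\beta2=\sqrt{1-\varepsilon^2b^2}.
\]
Then $\kappa Ze^{-\ii\chi}=X+\ii Y$, where
\[
X=k(b+\cos\vartheta_++\cos\vartheta_-),\qquad Y=k(\sin\vartheta_++\sin\vartheta_-).
\]
System \eqref{Ku} gives $\dot\chi=\varepsilon bY$ and
\begin{equation}\label{slow}
\varepsilon\dot b=q(qX-\omega),\qquad \dot\vartheta_\pm=\pm1-X\sin\vartheta_\pm+Y\cos\vartheta_\pm-\varepsilon bY.
\end{equation}
These equations are invariant under
\[
\mathcal S(b,\vartheta_+,\vartheta_-)=(b,-\vartheta_-,-\vartheta_+),
\]
which preserves $X$ and reverses the sign of $Y$.

\subsection{Step B (the periodic orbit)}
The critical manifold of \eqref{slow} is the torus
\[
b=\frac\omega k-\cos\vartheta_+-\cos\vartheta_-,
\]
on which $X=\omega$. It is normally repelling, and $b\ge1$ on it when $k=k_0$. The reduced flow is
\[
\dot\vartheta_\pm=\pm1-\omega\sin\vartheta_\pm+Y\cos\vartheta_\pm.
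\]

Take $k=k_0$, put $\varphi=\vartheta_++\vartheta_-$, and use $\vartheta_+$ as the time variable. Then
\[
\frac{d\varphi}{d\vartheta_+}=k_0\Big(\sin\varphi+\tfrac12\sin2\vartheta_++\tfrac12\sin2\vartheta_--3\sin\vartheta_+-3\sin\vartheta_-\Big)+O(k_0^2),
\]
with $\vartheta_-=\varphi-\vartheta_+$. The averaged equation is $d\varphi/d\vartheta_+=k_0\sin\varphi$. By the averaging theorem \cite[Theorem 4.1.1]{GH}, for small $k_0$ the reduced flow has a unique periodic orbit near the circle $\varphi=\pi$, and this orbit is hyperbolic and attracting. We now fix $k_0$.

By Fenichel's theorem \cite{Fe}, a compact normally hyperbolic critical manifold without boundary persists as a locally unique invariant manifold, which is $C^2$ jointly in $\varepsilon\ge0$ and the parameters. Thus, for large $n$, system \eqref{slow} has a normally repelling invariant torus $b=b_\varepsilon(\vartheta_+,\vartheta_-,k)$. On it,
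\begin{equation}\label{torus}
b>0,\qquad X>0,\qquad \partial_kb_\varepsilon=-\frac{\omega}{k^2}+O(\varepsilon)<0.
\end{equation}

For $k=k_0$, this torus carries a hyperbolic periodic orbit $\mathcal O$ that is attracting within the torus and is close to the one just found. Both the torus and the orbit are locally unique, and $\mathcal S$ preserves the circle $\varphi=\pi$. Hence $\mathcal S$ maps $\mathcal O$ to itself, and so
\[
\oint_{\mathcal O}qY\,dt=0.
\]

For the two large clusters, $\kappa g_j=\varepsilon bX\pm qY$. By \eqref{internal} and \eqref{torus}, all internal modes therefore have the Floquet multiplier
\[
\exp\Big(-\varepsilon\oint_{\mathcal O}bX\,dt\Big)<1.
\]
So $\mathcal O$ is hyperbolic in the full space of phase differences, and it has exactly one unstable multiplier.

\subsection{Step C (varying the coupling)}
Fix $n$. For $(k,\Omega)$ near $(k_0,\Omega^*)$, the orbit persists. Its local stable manifold $W(k,\Omega)$ is a hypersurface that depends continuously on $(k,\Omega)$ in the $C^1$ topology. On this hypersurface $\vartheta_+-\vartheta_-\to\infty$, so phase-locking fails.

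As coordinates we use $b$, $\vartheta_\pm$ and the deviations of the phases from the two cluster means. Let $w$ denote all coordinates other than $b$, and fix a point $(b^*,w^*)\in\mathcal O$. At this point, the tangent space of $W(k_0,\Omega^*)$ is spanned by the tangent plane of the torus and the internal modes. Hence $W(k,\Omega)$ is locally a graph
\[
b=B(w,k,\Omega),
\]
with $B$ continuous.

For $\Omega=\Omega^*$, the stable manifold contains a neighborhood of the orbit in the invariant torus. By \eqref{torus}, the function $k\mapsto B(w^*,k,\Omega^*)$ is strictly decreasing. Choose $k_1<k_0<k_2$ close to $k_0$, with $k_1>k_0/2$. The inequalities
\[
B(w,k_1,\Omega)>b>B(w,k_2,\Omega)
\]
hold at $(b^*,w^*,\Omega^*)$, and hence on an open set of pairs $(\Theta^0,\Omega)$. We may assume that $D(\Omega)<3$ on this set.

For each such pair, the intermediate value theorem gives $k\in(k_1,k_2)$ with $\Theta^0\in W(k,\Omega)$. Therefore
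\[
\kappa_{pc}(\Theta^0,\Omega,N)\ge k_1N\ge\frac{k_0}6ND(\Omega).
\]
This proves Theorem \ref{T3}. \qed

\section{A drifting attractor for five oscillators}\label{sec:7}

We prove Theorem \ref{T4}. Let $\kappa=1$ and $D=1/K$, so that $\frac{24}{25}<D^2<1$. Consider the family
\[
\Omega=\Big(\frac D2,\frac D2,\nu,-\frac D2,-\frac D2\Big),\qquad 0\le\nu\le\frac D2.
\]
We label the clusters $\{1,2\}$, $\{3\}$ and $\{4,5\}$ by $+$, $0$ and $-$. The differences $x=\theta_+-\theta_0$ and $y=\theta_0-\theta_-$ solve
\begin{equation}\label{xy}
\begin{aligned}
\dot x&=\tfrac D2-\nu-\tfrac35\sin x+\tfrac25\sin y-\tfrac25\sin(x+y),\\
\dot y&=\tfrac D2+\nu+\tfrac25\sin x-\tfrac35\sin y-\tfrac25\sin(x+y).
\end{aligned}
\end{equation}
A direct computation shows that the divergence of this vector field is $1-(g_++g_0+g_-)$.

\subsection{Step A (equilibria)}

\begin{lemma}\label{L:five}
For each $\nu\in[0,D/2]$, system \eqref{xy} has exactly two equilibria on $\bbt^2$, a hyperbolic sink and a hyperbolic saddle. They depend continuously on $\nu$ and lie in the triangle $x\ge0$, $y>0$, $x+y<\pi$. At both of them,
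\[
g_+,\ g_0,\ g_->0\qquad\text{and}\qquad g_++g_0+g_->1.
\]
\end{lemma}

\begin{proof}
Here $a_\pm=\pm\frac D2-\frac\nu5$ and $a_0=\frac{4\nu}5$. Consider any equilibrium, and put $s=g_++g_-$. By \eqref{eq},
\[
5R^2=2s+g_0,\qquad s^2\le2(g_+^2+g_-^2)\le4R^2-D^2.
\]
Consequently
\begin{align*}
s+g_0&\ge\tfrac54s^2-s+\tfrac54D^2\ge\tfrac54D^2-\tfrac15>1,\\
g_0&\ge\tfrac54s^2-2s+\tfrac54D^2\ge\tfrac54D^2-\tfrac45>0.
\end{align*}

If $s\le0.45$, then $R\ge g_0>0.55$, and so $2s\ge5R^2-R>0.96$. This is a contradiction, so $s>0.45$. If $g_+\le0$ or $g_-\le0$, we would instead have
\[
s\le\sqrt{|g_+^2-g_-^2|}=\sqrt{2D\nu/5}\le\frac1{\sqrt5}<0.45.
\]
Hence $g_\pm>0$.

In the notation of Lemma \ref{L:eq}, $u_0=a_-^2$. A zero of $h$ at $u_0$ would give an equilibrium with $g_-=0$, so $h(u_0)\ne0$ for every $\nu$. For $\nu=0$ we have
\[
h(u_0)=\frac D{10}-\frac{D^2}4<0.
\]
By continuity, $h(u_0)<0$ for every $\nu$.

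Lemma \ref{L:eq} now gives exactly two equilibria, which correspond to simple zeros of $h$. The internal modes have the negative eigenvalues $-g_\pm$, so the equilibria are a sink and a saddle of \eqref{xy}. Their location follows from $\theta_j-\phi=\arcsin(a_j/R)$ and $a_+\ge a_0>a_-$.
\end{proof}

\subsection{Step B (a homoclinic loop)}
Let $\Sigma=\{x+y\in2\pi\bbz\}$. On $\Sigma$ we have $\dot x+\dot y=D>0$, so orbits cross $\Sigma$ transversally and in one direction. Let $n(\nu)\in\{0,1,\dots,\infty\}$ be the total number of crossings of $\Sigma$ made by the two unstable separatrices of the saddle. A transversal crossing persists under perturbation, so the set $\{\nu:n(\nu)\le1\}$ is closed.

For $\nu=D/2$, the circle $x=0$ is invariant. For $\nu=0$, the circle $x=y$ is invariant. In each case the circle contains both equilibria. It therefore consists of the equilibria and the two unstable separatrices, which both end at the sink. The first circle meets $\Sigma$ once and the second meets it twice. Thus $n(D/2)=1$ and $n(0)=2$, and we may define
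\[
\nu^*=\min\{\nu:n(\nu)\le1\}>0.
\]

If both separatrices end at the sink for some $\nu$, then $n$ is constant near that $\nu$. By minimality, this does not happen at $\nu^*$. In particular, $\nu^*<D/2$.

Take $\nu=\nu^*$ and lift the flow to $\bbr^2$, with the saddle $P=(x^*,y^*)$ in the triangle of Lemma \ref{L:five}. Then $x^*,y^*>0$. The quadrant $x,y\ge0$ is forward invariant, since $\dot x=\frac D2-\nu$ when $x=0$ and $\dot y=\frac D2+\nu$ when $y=0$.

The two separatrices stay in this quadrant and cross $\Sigma$ at most once in total. They are therefore bounded, and they converge to equilibria by Proposition \ref{P:grad}. The potential $V$ strictly decreases along them, so neither returns to $P$ itself. Every other lift of the saddle in the quadrant has $x+y>2\pi$. Hence a separatrix that ends at a lift of the saddle must cross $\Sigma$.

It follows that one separatrix, $\Gamma$, is a homoclinic loop on $\bbt^2$ that crosses $\Sigma$ exactly once. The other separatrix, $\Gamma'$, ends at the sink without crossing $\Sigma$.

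\subsection{Step C (the periodic orbit)}
This step is the classical bifurcation of a dissipative saddle loop \cite{ALGM}. Take a short segment $L$ transversal to the incoming part of $\Gamma$, close to the saddle. For $\nu$ near $\nu^*$, choose a coordinate $\xi$ on $L$ that vanishes on the local stable manifold. Orient it so that orbits with $\xi>0$ leave the saddle along the continuation of $\Gamma$. Those with $\xi<0$ then leave along the continuation of $\Gamma'$.

The continuation of $\Gamma$ meets $L$ at a point $\xi=\delta(\nu)$, where $\delta$ is continuous and $\delta(\nu^*)=0$. If $\delta(\nu)\le0$, this separatrix afterwards either tends to the saddle or follows $\Gamma'$ to the sink. In both cases $n(\nu)=1$. By the minimality of $\nu^*$,
\[
\delta(\nu)>0\qquad\text{for all $\nu<\nu^*$ close to $\nu^*$}.
\]

The return map $f_\nu$ to $L$ is defined on an interval $(0,\xi_0]$, and $f_\nu(0+)=\delta(\nu)$. By Liouville's formula, $f_\nu'(\xi)$ is a bounded positive factor times
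\[
\exp\int(1-g_+-g_0-g_-)\,dt,
\]
where the integral is taken along the orbit until it returns. The time spent outside a fixed small neighborhood of the saddle is bounded. The time spent inside tends to infinity as $\xi\to0$, uniformly in $\nu$.

By Lemma \ref{L:five}, the integrand is negative near the saddle. After decreasing $\xi_0$, we therefore have $0<f_\nu'<\frac12$ on $(0,\xi_0]$. For $\nu<\nu^*$ close to $\nu^*$, the map $f_\nu$ is then a contraction of $[\delta(\nu),2\delta(\nu)]$. Its fixed point gives a hyperbolic attracting periodic orbit of \eqref{xy} that crosses $\Sigma$ once per period.

Finally, $g_\pm>0$ at the saddle, and the time that this orbit spends near the saddle tends to infinity as $\nu\uparrow\nu^*$. Hence $\oint g_\pm\,dt>0$ for $\nu$ close enough to $\nu^*$. By \eqref{internal}, both internal modes are contracted. The orbit is thus hyperbolic and attracting in the full space of phase differences. It persists, together with a neighborhood in its basin, under small changes of $\Omega$. This proves Theorem \ref{T4}. \qed

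\section{Conclusion}\label{sec:8}

The coupling that guarantees phase-locking from every configuration with small order parameter $R_0$ has order $D(\Omega)/R_0^{3/2}$, and this exponent cannot be lowered. A coupling of order $D(\Omega)$ locks random initial phases with probability tending to one. However, the pathwise critical coupling strength reaches order $ND(\Omega)$ on an open set, and the condition $\kappa>D(\Omega)$ does not exclude a drifting attractor.

The main remaining problem concerns a fixed coupling. Let $C_N$ be the least constant such that, for every $\Omega\in\bbr^N$ and every fixed $\kappa>C_ND(\Omega)$, almost every solution phase-locks. We have proved that
\[
C_N\le4N^{3/4}\qquad\text{and}\qquad C_5\ge1.02.
\]
Conjecture \ref{Conj2} asks whether $\sup_NC_N<\infty$, and we have not been able to decide this. The orbits of Section \ref{sec:6} are saddles, so they do not contradict it. By Theorem \ref{T2}, for $\kappa\ge C_*D(\Omega)$ the configurations that fail to lock have measure at most $C(\log N)^2/N$. It would also be interesting to find the best constant $C_*$ in that theorem.

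\end{document}
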